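\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\AGL}{AGL}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The Chebotarev invariant by orbit counting]{The Chebotarev invariant by orbit counting:\\ an elementary proof of Lucchini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Elements of a finite group $G$ generate it invariably if they generate it even after each of them is replaced by an arbitrary conjugate. The average number of random elements needed for this is the Chebotarev invariant $C(G)$. Lucchini proved that $C(G)\leq\beta\sqrt{|G|}$ for an absolute constant $\beta$, using crowns, cohomology and the classification of the finite simple groups. We give a short proof whose only tool is the orbit-counting lemma. It yields the stronger estimate $C(G)\leq \sqrt{|G|}+O(|G|^{2/5}\log^2|G|)$.
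\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group. Following Dixon \cite{dixon}, elements $g_1,\dots,g_k$ are said to invariably generate $G$ when $\langle g_1^{x_1},\dots,g_k^{x_k}\rangle=G$ for all $x_1,\dots,x_k\in G$. Draw elements of $G$ uniformly and independently until those drawn invariably generate $G$. The expected number of draws is the Chebotarev invariant $C(G)$, introduced by Kowalski and Zywina \cite{kz}. It models the number of Frobenius classes that one has to inspect in order to certify a Galois group.

\medskip

Kowalski and Zywina asked whether $C(G)=O(\sqrt{|G|})$. Nothing better can hold in general, because $C(\AGL(1,q))\sim q$ \cite[Proposition 4.1]{kz}. Kantor, Lubotzky and Shalev \cite{kls} came within a factor $\sqrt{\log|G|}$ of this bound, and Lucchini \cite[Theorem 1]{luc} settled the question. Our purpose is to give an elementary proof of his theorem.

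\begin{thm}[Lucchini]\label{main}
Every finite group $G$ satisfies $C(G)\leq\beta\sqrt{|G|}$, where $\beta$ is an absolute constant.
\end{thm}

The proof in \cite{luc} is an induction based on the theory of crowns. It depends on the classification of the finite simple groups through bounds for first cohomology groups, for the number of maximal subgroups, and for the proportion of derangements in non-affine primitive groups. Lucchini and Tracey \cite{lt} reorganized the argument and obtained $C(G)\leq(1+\epsilon)\sqrt{|G|}+c_\epsilon$ for every $\epsilon>0$, as well as the optimal constant $\beta=5/3$ for soluble groups. Their treatment of arbitrary groups uses the same ingredients, together with the list of transitive linear groups.

Write $P_I(G,k)$ for the probability that $k$ independent uniform elements invariably generate $G$. We will deduce Theorem \ref{main}, with $\beta=161$, from the next statement. It also sharpens the asymptotic bound of \cite{lt} by saving a power of $|G|$ in the error term.

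\begin{thm}\label{tail}
Let $G$ be a group of order $N\geq2$. For every integer $k\geq0$,
\begin{equation}\label{eq:tail}
1-P_I(G,k)\leq\left(1-\frac{1}{\sqrt N+1}\right)^{k}+N^{\log_2N}\left(1-\frac{1}{2N^{2/5}}\right)^{k}.
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
C(G)\leq\sqrt N+2+2N^{2/5}\left(1+\ln N\log_2N\right).
\end{equation}
\end{thm}

To generate $G$ invariably it is enough to draw a derangement for each primitive action of $G$. The actions in which the proportion of derangements is at least $\frac12N^{-2/5}$ are handled by a union bound, and the trivial estimate for the number of subgroups suffices. In each of the remaining actions, a count of the elements of a centralizer shows that $G$ induces a regular or Frobenius group (Proposition \ref{frob}). It follows that the sets of derangements of these actions form a chain (Proposition \ref{chain}), so one element serves for all of them.

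The union bound over maximal subgroups comes from Kantor, Lubotzky and Shalev, and so does the idea of treating the worst actions together by means of common derangements, which they find in abelian chief factors \cite[Lemma 2.3 and proof of Theorem 4.1]{kls}. The principle that a transitive group with very few derangements is a Frobenius group goes back to Cameron and Cohen \cite{cc}. It was developed, using the classification, by Guralnick and Wan \cite{gw} and by Garzoni \cite{gar}, who found the sharp threshold in terms of the degree when the degree is large. Proposition \ref{frob} is a weaker statement of this kind, expressed in terms of $|G|$; what matters here is that it can be proved in a few lines. No result from these papers is assumed below.

\section{Derangements in transitive actions}\label{sec:der}

From now on $G$ is a group of order $N\geq2$, and
$$\eta=\tfrac12N^{-2/5}.$$
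In this section $G$ acts transitively, but not necessarily faithfully, on a set $\Omega$ of size $n\geq2$. Let $K$ be the kernel of the action, let $h=N/n$ be the order of a point stabilizer, and let $\fix(g)$ be the number of points fixed by $g$. We denote by $D=\{g\in G\mid\fix(g)=0\}$ the set of derangements, and we put $\delta=|D|/N$.

The orbit-counting lemma says that a subgroup $X$ with $t$ orbits on $\Omega$ satisfies $\sum_{g\in X}\fix(g)=t|X|$. For $X=G$ this reads $\sum_{g\in G}(\fix(g)-1)=0$. Separating the positive terms from the negative ones, we get
\begin{equation}\label{eq:count}
\sum_{g\in B}(\fix(g)-1)=|D|,\qquad\text{where } B=\{g\in G\mid\fix(g)\geq2\}.
\end{equation}

We start with some standard consequences. The inequality $|D|\geq h$ is the theorem of Cameron and Cohen \cite{cc} (see also \cite{boston}), and $|D|\geq n-1$ is due to Jordan \cite{jordan}. Related counting appears in \cite{bs}.

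\begin{lemma}\label{basic}
With the notation above:
\begin{enumerate}
\item every intransitive subgroup $X$ of $G$ has order at most $|D|$;
\item $h\leq|D|$, or equivalently $n\geq1/\delta$;
\item $\delta\geq1/(\sqrt N+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $X$ has at least two orbits,
$$|X|\leq\sum_{g\in X}(\fix(g)-1)\leq\sum_{g\in B}(\fix(g)-1)=|D|.$$
This is (1), and (2) is the case of a point stabilizer. The term $g=1$ of \eqref{eq:count} gives $n\leq|D|+1$. So if $|D|\leq\sqrt N$, then $1/\delta\leq n\leq\sqrt N+1$. Otherwise $1/\delta=N/|D|<\sqrt N$. This proves (3).
\end{proof}

The main step is to apply Lemma \ref{basic} (1) to a centralizer.

\begin{prop}\label{frob}
If $\delta<\eta$, then every element of $G\setminus K$ fixes at most one point, and $|D|=(n-1)|K|$.
\end{prop}

\begin{proof}
The set $B$ is closed under conjugation, so $b=|B\cap G_u|$ does not depend on the point $u\in\Omega$. Count the pairs $(g,u)\in B\times\Omega$ in which $g$ fixes $u$. By \eqref{eq:count},
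$$nb=\sum_{g\in B}\fix(g)\leq2\sum_{g\in B}(\fix(g)-1)=2|D|,$$
that is, $b\leq2\delta h$.

Suppose that some $x\in G\setminus K$ fixes two distinct points $u$ and $v$, and let $X$ be the centralizer of $x$ in $G$. The fixed points of $x$ form a nonempty proper $X$-invariant subset of $\Omega$, so $X$ is intransitive. The conjugacy class of $x$ in $G_u$ has size $h/|X_u|$ and lies in $B\cap G_u$, and the same holds with $v$ in place of $u$. Hence
$$|X_u|,\ |X_v|\geq\frac hb\geq\frac1{2\delta}.$$
The subgroup $X_u\cap X_v$ also lies in $B\cap G_u$, so by Lemma \ref{basic} (2)
$$|X_u\cap X_v|\leq b\leq2\delta h\leq2\delta|D|.$$
Now Lemma \ref{basic} (1) gives
$$|D|\geq|X|\geq|X_uX_v|=\frac{|X_u||X_v|}{|X_u\cap X_v|}\geq\frac1{8\delta^3|D|}.$$
Thus $1\leq8\delta^3|D|^2=8\delta^5N^2<8\eta^5N^2=1/4$, a contradiction.

Therefore $B=K$, and \eqref{eq:count} becomes $|D|=(n-1)|K|$.
\end{proof}

\section{Primitive actions with few derangements}

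We next compare two actions of $G$, on sets $\Omega_1$ and $\Omega_2$ with at least two points each. The notation of Section \ref{sec:der} carries the corresponding subscript.

\begin{prop}\label{chain}
Assume that both actions are primitive and that $\delta_1,\delta_2<\eta$. If $n_1\leq n_2$, then $D_1\subseteq D_2$.
\end{prop}

\begin{proof}
We first show that the two kernels agree. Let $\{i,j\}=\{1,2\}$. By Proposition \ref{frob} and Lemma \ref{basic} (2),
$$|K_i|=\frac{\delta_iN}{n_i-1}\leq\frac{2\delta_iN}{n_i}\leq2\delta_i^2N<\frac{N^{1/5}}2<\frac1\eta<\frac1{\delta_j}\leq n_j.$$
So the normal subgroup $K_i$ is intransitive on $\Omega_j$. Its orbits form a $G$-invariant partition of $\Omega_j$, and by primitivity they are singletons. This means that $K_i\leq K_j$. Hence $K_1=K_2$, and we call this subgroup $K$.

Suppose that $g\in D_1\setminus D_2$. Then $g\notin K$, so by Proposition \ref{frob} it fixes exactly one point $u$ of $\Omega_2$. For each $y\in G$, the coset $g^yK$ is contained in $D_1$, and its elements have $u^y$ as their only fixed point in $\Omega_2$. Since $u^y$ takes $n_2$ values, $D_1$ contains at least $n_2$ distinct cosets of $K$. This is impossible, because $|D_1|=(n_1-1)|K|<n_2|K|$.
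\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{tail}}

\begin{proof}[Proof of Theorem \ref{tail}]
For a maximal subgroup $M$ of $G$, let $D_M=G\setminus\bigcup_{x\in G}M^x$. This is the set of derangements in the primitive action of $G$ on the cosets of $M$. If $g_1,\dots,g_k$ do not invariably generate $G$, then some maximal subgroup $M$ contains a conjugate of each $g_i$, and so all the $g_i$ lie outside $D_M$. Call $M$ \emph{exceptional} if $|D_M|<\eta N$.

If exceptional subgroups exist, choose one of smallest index, say $M_0$. By Proposition \ref{chain}, $D_{M_0}\subseteq D_M$ for every exceptional $M$. Hence, by Lemma \ref{basic} (3), the probability that $k$ random elements all avoid $D_M$ for some exceptional $M$ is
$$\left(1-\frac{|D_{M_0}|}{N}\right)^k\leq\left(1-\frac1{\sqrt N+1}\right)^k.$$

By Lagrange's theorem, every subgroup of $G$ can be generated by $\lfloor\log_2N\rfloor$ elements, so $G$ has at most $s=N^{\log_2N}$ subgroups. The probability that $k$ random elements all avoid $D_M$ for some non-exceptional $M$ is therefore at most $s(1-\eta)^k$. Adding the two bounds gives \eqref{eq:tail}.

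The number of draws needed to generate $G$ invariably exceeds $k$ with probability $1-P_I(G,k)$. Since this probability is also at most $1$, it follows from \eqref{eq:tail} that
$$C(G)=\sum_{k\geq0}\bigl(1-P_I(G,k)\bigr)\leq\sqrt N+1+\sum_{k\geq0}\min\{1,s(1-\eta)^k\}.$$
Let $k_0=\lceil(\ln s)/\eta\rceil$. Then $s(1-\eta)^{k_0}\leq se^{-\eta k_0}\leq1$, so the last sum is at most
$$k_0+\sum_{j\geq0}(1-\eta)^j\leq1+\frac{1+\ln s}{\eta}=1+2N^{2/5}(1+\ln N\log_2N).$$
This proves \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The trivial group needs at most one draw, so assume that $N=|G|\geq2$. For $t\geq0$, the function $t^2e^{-t/10}$ is largest at $t=20$, and hence $(\ln N)^2N^{-1/10}\leq400/e^2$. Dividing \eqref{eq:mean} by $\sqrt N$, we find
\[
\frac{C(G)}{\sqrt N}\leq1+\sqrt2+2+\frac{800}{e^2\ln2}<161.\qedhere
\]
\end{proof}

Finally, Markov's inequality gives $1-P_I(G,k)\leq C(G)/k$ for $k\geq1$. So, for any $\epsilon>0$, we have $P_I(G,k)\geq1-\epsilon$ as soon as $k\geq161\,\epsilon^{-1}\sqrt{|G|}$. This is the probabilistic form of the theorem, \cite[Theorem 2]{luc}.

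\begin{thebibliography}{99}

\bibitem{bs} M. Barbieri and P. Spiga, \emph{On the proportion of derangements and on suborbits in finite transitive groups}, arXiv:2402.05089.

\bibitem{boston} N. Boston et al., \emph{The proportion of fixed-point-free elements of a transitive permutation group}, Comm. Algebra \textbf{21} (1993), 3259--3275.

\bibitem{cc} P. J. Cameron and A. M. Cohen, \emph{On the number of fixed point free elements in a permutation group}, Discrete Math. \textbf{106/107} (1992), 135--138.

\bibitem{dixon} J. D. Dixon, \emph{Random sets which invariably generate the symmetric group}, Discrete Math. \textbf{105} (1992), 25--39.

\bibitem{gar} D. Garzoni, \emph{Derangements in non-Frobenius groups}, arXiv:2409.03305.

\bibitem{gw} R. M. Guralnick and D. Wan, \emph{Bounds for fixed point free elements in a transitive group and applications to curves over finite fields}, Israel J. Math. \textbf{101} (1997), 255--287.

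\bibitem{jordan} C. Jordan, \emph{Recherches sur les substitutions}, J. Math. Pures Appl. (2) \textbf{17} (1872), 351--367.

\bibitem{kls} W. M. Kantor, A. Lubotzky and A. Shalev, \emph{Invariable generation and the Chebotarev invariant of a finite group}, J. Algebra \textbf{348} (2011), 302--314.

\bibitem{kz} E. Kowalski and D. Zywina, \emph{The Chebotarev invariant of a finite group}, Exp. Math. \textbf{21} (2012), 38--56.

\bibitem{luc} A. Lucchini, \emph{The Chebotarev invariant of a finite group: a conjecture of Kowalski and Zywina}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4549--4562; arXiv:1509.05859.

\bibitem{lt} A. Lucchini and G. Tracey, \emph{An upper bound on the Chebotarev invariant of a finite group}, Israel J. Math. \textbf{219} (2017), 449--467.

\end{thebibliography}

\end{document}
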